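# A uniform exponent for vector invariants in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a subgroup of $GL_n(k)$, where $k$ is algebraically closed of characteristic $p>0$. Grosshans proved that every invariant of $d$ vectors has a $p$-power in the algebra generated by polarizations of invariants of $n$ vectors. We show that a single power of $p$ works for all invariants and all $d$ if and only if the invariants of $n$ vectors are finitely generated. In particular, Weyl's polarization theorem holds up to one fixed power of Frobenius for every reductive group, in every positive characteristic. The power can be chosen to depend only on $n$, $p$ and a bound for the degrees of the generators. For finite groups, this answers a question of Ganapathy.

## §1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $H$ be a subgroup of $G=GL_n(k)$. In characteristic 0, Weyl's theorem [W] says that polarizing the invariants of $n$ vectors produces all vector invariants. In characteristic $p$, there may not even be a bound on the degrees of generators as the number of vectors grows [R], [DKZ].

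Several parts of Weyl's theorem survive. It holds in large characteristic for finite groups [Kn] and for suitable representations of connected reductive groups [DM]. Polarized invariants always separate the same points as all invariants [DKW]. Grosshans [G2; Theorems 8 and 10] showed that every vector invariant has a $p$-power which is polarized when $H$ is reductive or is a Grosshans subgroup; the published version of that paper removes the condition on $H$. There the power may depend on the number of vectors. Ganapathy [Ga] showed that the $p$-th power suffices for the permutation representation of the symmetric group on $p$ letters, and asked whether every finite group admits a power independent of the number of vectors. We determine all subgroups for which there is such a power.

**Notation.**

$V=k^n$; $M_{r,d}$: the space of $r\times d$ matrices.

$S_d={}^Hk[M_{n,d}]$: the invariants of $d$ vectors. The group $GL_d$ acts by $(g*F)(x)=F(xg)$.

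$R_d$, for $d\ge n$: the algebra of polarized invariants. It is generated by the functions $x\mapsto F(xa)$ with $F\in S_n$ and $a\in M_{d,n}$. In [G2] it is written $GL_d*j({}^Hk[M_{n,n}])$.

$C_{\le D}$: the elements of degree at most $D$ in a graded algebra $C$.

$C_{[D]}$: the subalgebra generated by $C_{\le D}$.

**Definition.** A power $q$ of $p$ is a *uniform exponent* for $H$ if $f^q\in R_d$ for every $d\ge n$ and every $f\in S_d$.

**Main Theorem.** *A subgroup $H$ of $GL_n$ has a uniform exponent if and only if $S_n$ is finitely generated. More precisely:*

*(a) if $S_n$ is generated in degrees at most $\beta$, then $H$ has a uniform exponent depending only on $n$, $p$ and $\beta$;*

*(b) if $q$ is a uniform exponent, then $S_n$ is a finite module over $(S_n)_{[D]}$, where $D=n^2(pq-1)$.*

In §2, we show that suitable algebras of matrix-valued covariants, unlike the invariants, are generated in degrees bounded independently of $d$. In §3, we treat invariants of bounded degree. In §4, we shorten long products of covariants, one rank at a time, and return to invariants by taking a determinant. This proves (a), also in the presence of an auxiliary variety. In §5, we prove (b). The examples in §6 show that the bound in (b) is attained for $n=1$, that no exponent depends on $n$ and $p$ alone, and that some groups have no uniform exponent. We do not determine the least uniform exponent in general.

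## §2. Covariants and good filtrations

Modules are rational and have at most countable dimension. A $GL_r$-module is *polynomial* if its matrix coefficients are polynomials, so that all of $M_{r,r}$ acts on it. It is *divisible by* $\det^m$ if its tensor product with $\det^{-m}$ is polynomial. For $r=0$ the group is trivial and $\det=1$.

Put $e_r=\operatorname{diag}(1_r,0)$. If $N$ is a polynomial $GL_d$-module, then $e_rN=N^{GL_{d-r}}$ is a polynomial $GL_r$-module and is a $(GL_r\times GL_{d-r})$-summand of $N$.

**Good filtrations.** A module is *good* if it is filtered by dual Weyl modules $\nabla(\lambda)$. A finite-dimensional module is *tilting* if it and its dual are good. We use the following facts. For (F1)–(F3), see [J; II.4].

(F1) $N$ is good if and only if $H^1(N\otimes\nabla(\lambda))=0$ for all $\lambda$, and then all the higher cohomology groups vanish. So goodness passes to summands, extensions, directed unions and quotients by good submodules.

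(F2) Tensor products of good modules are good, and so are their restrictions to Levi subgroups.

(F3) $\operatorname{End}\nabla(\lambda)=k$. With $\lambda^*=-w_0\lambda$, the space of invariants in $\nabla(\lambda^*)\otimes\nabla(\mu)$ is $k$ if $\lambda=\mu$ and is 0 otherwise.

(F4) [ABW] For $d\geq r$, the $(GL_r\times GL_d)$-module $k[M_{r,d}]$ is filtered by the modules $\nabla_r(\lambda^*)\otimes\nabla_d(\lambda)$, one for each partition $\lambda$ with at most $r$ parts.

(F5) [D] A polynomial tilting $G$-module is a summand of a direct sum of tensor products of exterior powers of $V$. A tilting module for a product of groups is a direct sum of outer tensor products of tilting modules.

(F6) [G1] Let a reductive group act on a finitely generated commutative algebra $A$ and compatibly on a finite $A$-module $N$. Then the invariants of $A$ form a finitely generated algebra, over which the invariants of $N$ form a finite module. The same holds for the invariants of a maximal unipotent subgroup.

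In particular, if $N$ is a good (resp. tilting) $(GL_r\times GL_{d-r})$-module, then $N^{GL_{d-r}}$ is a good (resp. tilting) $GL_r$-module.

**Covariants.** For a $GL_r$-module $N$, let
$$N\{d\}=(k[M_{r,d}]\otimes N)^{GL_r}.$$
This is the space of polynomial maps $\phi:M_{r,d}\to N$ with $\phi(gy)=g\phi(y)$. It is graded by degree in $y$, and is a polynomial $GL_d$-module under $(h*\phi)(y)=\phi(yh)$. We have $e_i(N\{d\})=N\{i\}$ for $i\le d$. Evaluation at the identity identifies $N\{r\}$ with the largest polynomial submodule of $N$. If $N$ is finite-dimensional, scalar matrices show that the degrees in $N\{d\}$ are bounded independently of $d$.

From now on $r\le n\le d$ unless we say otherwise, and **all constants are independent of $d$**.

**Lemma 1.** *(a) If $N$ is good, so is $N\{d\}$. If $N\to N'$ is onto with good kernel, then $N\{d\}\to N'\{d\}$ is onto.*

*(b) If $N_1,N_2$ are good polynomial $GL_r$-modules, then $N_1\{d\}\otimes N_2\{d\}\to(N_1\otimes N_2)\{d\}$ is onto.*

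*(c) Let $N$ be a good $G$-module and $\psi\in(N\{r\})\{d\}$. There is a $\phi\in N\{d\}$ with $\phi(wy)=\psi(y)(w)$ for all $w\in M_{n,r}$, $y\in M_{r,d}$.*

**Proof.** By (F1), (F2) and (F4), $H^1(GL_r,k[M_{r,d}]\otimes K)=0$ for good $K$. By (F3) and (F4), $\nabla_r(\lambda)\{d\}$ is $\nabla_d(\lambda)$ if $\lambda$ is a partition and is 0 otherwise. This proves (a).

For a polynomial $GL_d$-module $F$, define
$$\eta:F\to(e_rF)\{d\},\qquad \eta(\nu)(y)=\binom y0\nu .$$
We claim that $\eta$ is onto if $F$ is good. By (a), it suffices to take $F=\nabla_d(\lambda)$. If $\lambda$ has more than $r$ parts, the target is 0. Otherwise $e_rF=\nabla_r(\lambda)$, and $\eta$ is a non-zero endomorphism of $\nabla_d(\lambda)$, hence is bijective. Now take $F=N_1\{d\}\otimes N_2\{d\}$ for (b), and $F=N\{d\}$ for (c). □

**Steinberg modules.** Let $St_s$ be the $G$-module $\nabla((p^s-1)(n-1,\dots,1,0))$. It is tilting and its dimension is a power of $p$. Call $X$ *$s$-good* if $X\otimes St_s$ is good. This property has the closure properties in (F1). Part (a) of the next lemma is known (see [Ki]), and part (c) is in the spirit of van der Kallen's finiteness theorems [vdK].

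**Lemma 2.** *(a) Tensor products of $s$-good modules are $s$-good.*

*(b) A finite-dimensional module is $s$-good for all $s$ beyond a bound depending only on its weights.*

*(c) Let $G$ act on a finitely generated commutative algebra $A$ and compatibly on a finite $A$-module $N$. Then $N$ is $s$-good for all large $s$.*

**Proof.** (a) The module $St_s$ is a summand of $St_s\otimes St_s^*\otimes St_s$. Hence $X\otimes X'\otimes St_s$ is a summand of $(X\otimes St_s)\otimes St_s^*\otimes(X'\otimes St_s)$.

(b) For large $s$, adding the highest weight of $St_s$ to any weight of the module gives a dominant weight. Apply the tensor identity and Kempf's vanishing theorem.

(c) We may take $A=\operatorname{Sym}W$ with $W$ finite-dimensional. Suppose all exterior powers of $W$ are $s$-good. The exact Koszul complex
$$\cdots\to \operatorname{Sym}^{i-2}W\otimes{\textstyle\bigwedge^2}W\to \operatorname{Sym}^{i-1}W\otimes W\to \operatorname{Sym}^iW\to0$$
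and (a) show inductively that every $\operatorname{Sym}^iW$ is $s$-good. So $A$ is $s$-good.

Filter $N$ by applying polynomials of increasing degree to a finite-dimensional $G$-stable generating space. Passing to the associated graded module, we may assume that $N$ is graded. By Hilbert's syzygy theorem, there is an equivariant graded exact sequence
$$0\to K\to A\otimes X_t\to\cdots\to A\otimes X_0\to N\to0$$
with the $X_i$ finite-dimensional and $K$ free of finite rank. The submodules $A\cdot K_{\le i}$ give a finite filtration of $K$ with quotients of the form $A\otimes X$, where $X$ is finite-dimensional. Now (a) and (b) apply. □

Note that if $M$, $M^*$ and $X$ are $s$-good, then $\operatorname{End}(M\otimes St_s)\otimes X$ is good.

**Lemma 3.** *Let $Y$ be a polynomial tilting $GL_r$-module. There is an $m\geq1$ with the following property. If $C$ is divisible by $\det^m$ and $Y\otimes C$ is good, then $Y\{d\}\otimes C\{d\}\to(Y\otimes C)\{d\}$ is onto.*

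**Proof.** Choose $m$ so that $Y^*\otimes\det^m$ is polynomial, and write $C=\det^m\otimes\, C'$. By Lemma 1(b), $(Y\otimes C)\{d\}$ is spanned by products $\delta\psi$ with $\delta\in\det^m\{d\}$ and $\psi\in(Y\otimes C')\{d\}$. By Lemma 1(b) again,
$$\delta\cdot1_Y=\sum v_i\otimes v_i^*,\qquad v_i\in Y\{d\},\quad v_i^*\in(Y^*\otimes{\det}^m)\{d\}.$$
Then $\delta\psi=\sum v_i\otimes\langle v_i^*,\psi\rangle$, and $\langle v_i^*,\psi\rangle\in C\{d\}$. □

**Lemma 4.** *Let $A$ be a finitely generated commutative algebra with a polynomial action of $G$. Let $T$ be a finite-dimensional module such that $\Omega=\operatorname{End}(T)\otimes A$ is good. Then the algebra $\Omega\{d\}$ is generated in degrees bounded independently of $d$.*

**Proof.** The largest polynomial submodule $\Omega^+=\Omega\{n\}$ is a subalgebra and a finite $A$-module. It is good by Lemma 1(a), and every covariant takes its values in it. Let $U$ be a maximal unipotent subgroup of $G$. By (F6), the algebra $(\Omega^+)^U$ is finitely generated. Choose a finite-dimensional good submodule $Y\subset\Omega^+$ containing its generators. Let $\Theta$ be the tensor algebra of $Y$, and let $K$ and $N$ be the kernel and image of $\Theta\to\Omega^+$.

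The map $\Theta^U\to(\Omega^+)^U$ is onto. Since $X^U=(X\otimes k[G/U])^G$ and $k[G/U]=\bigoplus\nabla(\lambda)$, we get $H^1(G,K\otimes k[G/U])=0$. So $K$ and $N$ are good. Then $(\Omega^+/N)^U=(\Omega^+)^U/N^U=0$, so $N=\Omega^+$. By Lemma 1(a), $\Theta\{d\}\to\Omega\{d\}$ is onto. By Lemma 1(b), $\Theta\{d\}$ is generated by $Y\{d\}$. □

## §3. $p$-closure in bounded degree

**Theorem 5** (cf. [G2; Theorems 6 and 8]). *Let a reductive group act linearly on a vector space. Let $C$ be a finitely generated graded subalgebra of the algebra $S$ of invariants, separating the same points as $S$. Then every element of $S$ has a $p$-power in $C$.*

**Proof.** The quotient map is onto, so $\operatorname{Spec}S\to\operatorname{Spec}C$ is injective on points. The fibre over the vertex is the vertex, so this map is finite, and hence bijective. By van der Kallen's lemma [G2; Theorem 6], a finite bijective morphism of affine varieties has the asserted property. □

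Let $C$ be a commutative algebra with a polynomial action of $GL_r$. Let $\operatorname{Pol}_d(C)$ be the subalgebra of $C\{d\}$ generated by the maps $y\mapsto(ya)c$, where $a\in M_{d,r}$ and $c\in C$. The separation argument in the next proof adapts those in [DKW] and [G2; Theorem 7].

**Lemma 6.** *Given $r$ and $D$, there is a power $q$ of $p$ such that $\phi^q\in\operatorname{Pol}_d(C)$ for every such $C$, every $d\ge r$ and every $\phi\in C\{d\}_{\le D}$.*

**Proof.** We may assume that $\phi$ is non-constant and is homogeneous in each column. It involves at most $D$ columns, so we may assume that $d\le\max(r,D)$. Now $\phi$ is a $GL_r$-map $\Gamma\to C$, where $\Gamma$ is dual to a multihomogeneous component of $k[M_{r,d}]$. Thus $\phi$ is the image of one fixed element of $(\operatorname{Sym}\Gamma)\{d\}$. Only finitely many pairs $(d,\Gamma)$ occur. So it suffices to show that Theorem 5 applies to $\operatorname{Pol}_d(C)\subset C\{d\}$ when $C=\operatorname{Sym}\Gamma$.

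Write $C=k[X]$, with $M_{r,r}$ acting on $X$ on the right. Elements of $C\{d\}$ are functions with $\phi(by,z)=\phi(y,zb)$ for all $b\in M_{r,r}$. Suppose $\operatorname{Pol}_d(C)$ does not separate $(y,z)$ and $(y',z')$. Then $z(ya)=z'(y'a)$ for all $a\in M_{d,r}$. If $\pi\in M_{d,d}$ has rank at most $r$, write $\pi=aa'$ with $a\in M_{d,r}$. We obtain
$$\phi(y\pi,z)=\phi(a',z(ya))=\phi(a',z'(y'a))=\phi(y'\pi,z').$$
Choose a basis of $k^d$ adapted to the row spaces of both $y$ and $y'$. It gives commuting projections $\pi,\pi'$ of rank at most $r$ with $y\pi=y$ and $y'\pi'=y'$. Then
$$\phi(y,z)=\phi(y'\pi,z')=\phi(y'\pi'\pi,z')=\phi(y\pi'\pi,z)=\phi(y\pi',z)=\phi(y',z').\quad\square$$

**Note 1.** For $f\in S_d$, put $\tilde f(y)(x)=f(xy)$, where $x\in M_{n,n}$. The map $f\mapsto\tilde f$ is an isomorphism $S_d\cong S_n\{d\}$, inverted by evaluation at $x=1$. It takes $R_d$ to $\operatorname{Pol}_d(S_n)$. So Lemma 6 gives the theorem of Grosshans for every $H$, with a power depending only on $n$, $p$ and $\deg f$. The remaining problem is to remove the dependence on $\deg f$.

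## §4. The uniform exponent

Fix a finitely generated commutative algebra $A$ with a polynomial action of $G$. Define $G$-stable ideals by $\mathfrak a_0=A$ and
$$\mathfrak a_{r+1}=\{b\in A: e_rgb=0\text{ for all }g\in M_{n,n}\}\qquad(0\le r\le n).$$
Then $\mathfrak a_{n+1}=0$. Matrices of rank less than $r$ annihilate $\mathfrak a_r$, so the $GL_r$-module $e_r\mathfrak a_r$ is divisible by $\det$. For a finite-dimensional $G$-module $M$, put
$$\Lambda(M)=(\operatorname{End}(M)\otimes A)\{d\},\qquad\Lambda_r(M)=(\operatorname{End}(M)\otimes\mathfrak a_r)\{d\}.$$

**Amplification.** Choose a basis of $M$, so that elements of $\Lambda(M)$ are matrices over $k[M_{n,d}]\otimes A$. Let $q=p^e$, with $e\geq0$. Let $x^{(e)}$ be obtained by raising each entry of $x$ to the $q$-th power, and let $M^{(e)}$ be the corresponding Frobenius twist of $M$. An *amplification of degree $q$* is a map
$$\alpha:\Lambda(M)\to\Lambda(M^{(e)}\otimes N),\qquad \alpha(x)=x^{(e)}\otimes1_N,$$
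where $N$ is a $G$-module whose dimension is a power of $p$. It is a ring homomorphism, multiplies degrees by $q$, and sends $f\cdot1$ to $f^q\cdot1$ for $f\in A\{d\}$. A composite of amplifications is an amplification.

**Restriction to rank $r$.** In the next three lemmas, $r$ is fixed with $0\le r\le n$. Put $A'=e_rA$; the map $e_r:A\to A'$ is an algebra homomorphism. Let $\mathfrak b_m$ be the largest $GL_r$-submodule of $A'$ divisible by $\det^m$, and put $E(M)=\operatorname{End}(M)^{GL_{n-r}}$. Define an algebra homomorphism
$$\rho:\Lambda(M)\to(E(M)\otimes A')\{d\},\qquad \rho(x)(y)=(1\otimes e_r)\,x\tbinom y0\quad(y\in M_{r,d}).$$
It preserves degrees. It commutes with amplification, which is defined on its target by the same formula.

**Lemma 7.** *A product of $\dim M$ elements of $\ker\rho$ lies in $\Lambda_{r+1}(M)$.*

**Proof.** Let $\tau(t)=\operatorname{diag}(1_r,t1_{n-r})$. For $x\in\ker\rho$, put $\bar x=(1\otimes e_r)x$. Then $\bar x(\tau(t)y)=(\tau(t)\otimes1)\bar x(y)$. The left side is a polynomial in $t$ which vanishes at $t=0$. So $\bar x(y)$ is a matrix over $A'$ which strictly raises the $\tau$-weights of $M$. A product $z$ of $\dim M$ elements of $\ker\rho$ therefore satisfies $(1\otimes e_r)z(y)=0$ for all $y$. Replacing $y$ by $gy$ gives $(1\otimes e_rg)z(y)=0$ for all $g\in G$, and hence for all $g\in M_{n,n}$. □

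**Lemma 8.** *Let $T$ be a finite-dimensional $G$-module. There is an $m$ such that, for every large power $q$ of $p$, some amplification $\alpha:\Lambda(T)\to\Lambda(\hat T)$ of degree $q$ satisfies*
$$\alpha\big((E(T)\otimes\mathfrak b_m)\{d\}\big)\subset\rho\big(\Lambda(\hat T)\big).$$

**Proof.** Consider pairs $(u,w)\in M_{r,n}\times M_{n,r}$ with $\det(uw)\ne0$. For such a pair, choose $g\in G$ whose first $r$ columns form $w$ and whose other columns form a basis of $\ker u$. The matrix $g$ is unique up to right multiplication by $GL_{n-r}$, and locally it can be chosen regularly in $(u,w)$. So for $\epsilon\in E(T)$, the function $g\epsilon g^{-1}$ is well defined and regular. Choose $m$ so that $\det(uw)^mg\epsilon g^{-1}$ is a polynomial in $(u,w)$ for every $\epsilon\in E(T)$.

For $v\in(E(T)\otimes\mathfrak b_m)\{d\}$, put
$$F(u,w,y)=(g\otimes uw)\,v(y)\in\operatorname{End}(T)\otimes A'.$$
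This is a polynomial in $(u,w,y)$, because the action of $uw$ on $\mathfrak b_m$ is divisible by $\det(uw)^m$. For $a\in GL_r$ and $h\in G$, we have
$$F(au,w,y)=(1\otimes a)F(u,w,y),$$
$$F(uh^{-1},hw,y)=(h\otimes1)F(u,w,y),$$
$$F(u,wa,y)=F(u,w,ay).$$
Let $\tilde A=A'\{n\}$, a $G$-algebra of functions of $u$. The three identities say that
$$F\in\big((\operatorname{End}(T)\otimes\tilde A)\{r\}\big)\{d\}.$$

The map $\eta:A\to\tilde A$, $\eta(b)(u)=\binom u0b$, is an equivariant algebra homomorphism. Its kernel is $\mathfrak a_{r+1}$ and its image contains $\operatorname{Pol}_n(A')$. By (F6), $\tilde A$ is finitely generated. So by Lemma 6, for all large $q=p^e$, the $q$-th powers of its elements lie in $\eta(A)$.

By Lemma 2, we can choose $s$ so that, for $\hat T=T^{(e)}\otimes St_s$, both $\operatorname{End}(\hat T)\otimes A$ and $\operatorname{End}(\hat T)\otimes\mathfrak a_{r+1}$ are good. Then $N=\operatorname{End}(\hat T)\otimes\eta(A)$ is good, and $F^{(e)}\otimes1\in(N\{r\})\{d\}$. By Lemma 1(c) and then Lemma 1(a), there is a $\hat v\in\Lambda(\hat T)$ with
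$$(1\otimes\eta)\hat v(wy)=F^{(e)}(\,\cdot\,,w,y)\otimes1.$$
Evaluate at $u=(1_r\ 0)$ and $w=\binom{1_r}0$, where we may take $g=1$. This gives $\rho(\hat v)=\alpha(v)$. □

**Lemma 9.** *Let $M$ be a finite-dimensional $G$-module. There is an $s$ such that $T=M\otimes St_s$ and $E=E(T)$ have the following property. For every $m$, there are $\ell\geq1$ and $D_1$ such that, whenever $v\in(E\otimes A')\{d\}$ and $x_1,\dots,x_\ell\in\Lambda_r(T)$,*
$$v\,\rho(x_1\cdots x_\ell)=\sum c_iv_i$$
*with $c_i\in A'\{d\}$, $v_i\in(E\otimes\mathfrak b_m)\{d\}$ and $\deg v_i\le D_1$.*

**Proof.** Let $W\subset\mathfrak a_r$ be a finite-dimensional submodule generating the ideal, and let $K$ be the kernel of $W\otimes A\to\mathfrak a_r$. Choose $s$ so that $M$, $M^*$, $W$, $W^*$, $A$ and $K$ are $s$-good. Then $\operatorname{End}(T)\otimes K$ is good, so each $x_i$ lifts to $(\operatorname{End}(T)\otimes W\otimes A)\{d\}$.

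Put $W'=e_rW$; it is divisible by $\det$. Restricting the lift, we see that $\rho(x_i)$ comes from $(E\otimes W'\otimes A')\{d\}$. Hence $v\rho(x_1\cdots x_\ell)$ is the image, under multiplication in $A'$, of an element
$$\phi\in(E\otimes W'^{\otimes\ell}\otimes A')\{d\}.$$

Choose $j\ge m$ so that $Y=E\otimes W'^{\otimes j}$ is polynomial. The $G$-module $\operatorname{End}(T)\otimes W^{\otimes j}$ is tilting, and $Y$ is the space of $GL_{n-r}$-invariants in a $(GL_r\times GL_{n-r})$-summand of it. So $Y$ is tilting. Let $m'$ be the integer given by Lemma 3 for $Y$, and put
$$\ell=j+m',\qquad C=W'^{\otimes m'}\otimes A'.$$
Then $C$ is divisible by $\det^{m'}$. The same argument, applied to the good module $\operatorname{End}(T)\otimes W^{\otimes\ell}\otimes A$, shows that $Y\otimes C$ is good. By Lemma 3, $\phi$ is a sum of products of elements of $Y\{d\}$ and $C\{d\}$. Multiplication maps $Y$ to $E\otimes\mathfrak b_m$ and $C$ to $A'$. Finally, the degrees in $Y\{d\}$ are bounded. □

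**Proposition 10.** *Let $0\le r\le n+1$, let $M$ be a finite-dimensional $G$-module and let $D\ge0$. There are an amplification $\alpha:\Lambda(M)\to\Lambda(M')$ and an integer $D'$ with the following property. If $\omega$ is a product of any number of elements of $\Lambda_r(M)_{\le D}$, then $\alpha(\omega)$ is a linear combination of elements of $\Lambda(M')_{\le D'}$ with coefficients in $A\{d\}_{[D']}$.*

**Proof.** We use descending induction on $r$. The case $r=n+1$ is clear, since $\mathfrak a_{n+1}=0$. Let $r\le n$. We make the following choices, in this order.

1. Take $T$ from Lemma 9. After the amplification $x\mapsto x\otimes1$, the factors of $\omega$ lie in $\Lambda_r(T)_{\le D}$.
2. Take $m$ from Lemma 8, and then $\ell$ and $D_1$ from Lemma 9. Put $D_2=D_1+\ell D$.
3. Take $q$ large enough for Lemma 8, and for Lemma 6 with $r$ and $D_2$. Let $\alpha_1:\Lambda(T)\to\Lambda(\hat T)$ be the amplification in Lemma 8.

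Let $\mathcal V$ consist of $1$ and the elements of $(E(T)\otimes\mathfrak b_m)\{d\}$ of degree at most $D_1$. For each $v\in\mathcal V$, choose $\hat v\in\Lambda(\hat T)_{\le qD_1}$ with $\rho(\hat v)=\alpha_1(v)$, taking $\hat1=1$. The degree bound can be met because $\rho$ is graded.

If $c\in A'\{d\}_{\le D_2}$, then $c^q\in\operatorname{Pol}_d(A')$. Every generator of $\operatorname{Pol}_d(A')$ is the restriction of a generator of $\operatorname{Pol}_d(A)$. So $c^q=\rho(\hat c)$ for some $\hat c\in A\{d\}_{\le qD_2}$.

Now let $v\in\mathcal V$ and $x_1,\dots,x_\ell\in\Lambda_r(T)_{\le D}$. Taking homogeneous components in Lemma 9, we have $v\rho(x_1\cdots x_\ell)=\sum c_iv_i$ with $v_i\in\mathcal V$ and $\deg c_i\le D_2$. Therefore
$$\hat v\,\alpha_1(x_1\cdots x_\ell)=\sum\hat c_i\hat v_i+z,\tag{$*$}$$
where $z\in\ker\rho$ and $\deg z\le q(D_1+D_2)$.

Read $\alpha_1(\omega)$ from left to right in blocks of $\ell$ factors, starting with $\hat v=1$, and apply $(*)$ to each block. The coefficients $\hat c_i$ are central. In a term ending with $z$, write $z=z\cdot\hat1$ and continue with $\hat v=1$. By induction on the number of blocks, $\alpha_1(\omega)$ is a sum of terms
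$$c\cdot z_1\cdots z_t\cdot\hat v\,\alpha_1(\omega').$$
Here $c\in A\{d\}_{[qD_2]}$, each $z_i\in\ker\rho$ has degree at most $q(D_1+D_2)$, $v\in\mathcal V$, and $\omega'$ has fewer than $\ell$ factors.

Group the $z_i$ into consecutive blocks of length $\dim\hat T$. By Lemma 7, the product of each complete block lies in $\Lambda_{r+1}(\hat T)$. Thus there is a $D_3$, independent of $\omega$ and $d$, such that $\alpha_1(\omega)$ is a sum of terms $c\,\omega_1x$, where

- $c\in A\{d\}_{[D_3]}$,
- $\omega_1$ is a product of elements of $\Lambda_{r+1}(\hat T)_{\le D_3}$,
- $x\in\Lambda(\hat T)_{\le D_3}$.

Apply the amplification given by the induction hypothesis for $r+1$, $\hat T$ and $D_3$. It preserves $A\{d\}_{[D_3]}$ and multiplies $\deg x$ by a constant. The proposition follows. □

The passage from a Steinberg module to an invariant by means of a determinant, used next, comes from Haboush's proof of geometric reductivity [H].

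**Theorem 11.** *Let $A$ be a finitely generated commutative algebra with a polynomial action of $GL_n$. There is a power $q$ of $p$ such that $f^q\in\operatorname{Pol}_d(A)$ for all $d\ge n$ and all $f\in A\{d\}$.*

**Proof.** By Lemma 2, $\operatorname{End}(M)\otimes A$ is good for some $M=St_s$. By Lemma 4, there is a $D$ such that $f\cdot1_M$ is a sum of products of elements of $\Lambda_0(M)_{\le D}$. Apply Proposition 10 with $r=0$. We obtain $q_1$, $M'$ and $D'$, independent of $f$ and $d$, with
$$f^{q_1}\cdot1_{M'}=\sum c_ix_i,\qquad c_i\in A\{d\}_{[D']},\quad x_i\in\Lambda(M')_{\le D'}.$$
The number $q_2=\dim M'$ is a power of $p$. For indeterminates $t_i$, the coefficients of $\det(\sum t_ix_i)$ lie in $A\{d\}$ and have degree at most $q_2D'$. Hence
$$f^{q_1q_2}=\det\Big(\sum c_ix_i\Big)\in A\{d\}_{[q_2D']}.$$
Now apply Lemma 6 to the elements of degree at most $q_2D'$. □

**Corollary 12.** *Let $H$ act on an affine variety $Z$, and suppose that ${}^Hk[M_{n,n}\times Z]$ is finitely generated; this holds if $H$ is reductive, connected or not. There is a power $q$ of $p$ such that, for all $d\ge n$, the $q$-th power of every element of ${}^Hk[M_{n,d}\times Z]$ lies in the algebra generated by the polarizations of ${}^Hk[M_{n,n}\times Z]$.*

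**Proof.** Take $A={}^Hk[M_{n,n}\times Z]$. The identifications in Note 1 hold with the extra argument $z\in Z$. □

**Theorem 13.** *If $S_n$ is generated in degrees at most $\beta$, then $H$ has a uniform exponent depending only on $n$, $p$ and $\beta$.*

**Proof.** Let $W$ be a direct sum of projective polynomial modules of degrees $1,\dots,\beta$, with enough copies of each to map onto every submodule of $\bigoplus_{i=1}^\beta k[M_{n,n}]_i$. Put $P=\operatorname{Sym}W$, graded by degree as a polynomial module. The algebra $P$ does not depend on $H$, and $S_n=P/I$, where $I$ is the kernel of a graded homomorphism $P\to k[M_{n,n}]$. The classical degree bounds for elimination and syzygies [S] give a $D$, independent of $H$, such that all $\operatorname{Tor}_i^P(I,k)$ vanish in degrees above $D$.

In the proof of Lemma 2(c), use this grading and take each $X_i$ to be the part of degree at most $D$ of the module being covered. The successive kernels satisfy the same bound on Tor. So all the finite-dimensional modules in the resolution are polynomial of degree at most $D$. By Lemma 2(b), $I$ is $s$-good for an $s$ independent of $H$.

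For $f\in S_n\{d\}$, Lemma 1(a) now lifts $f\cdot1$ to an element $x\in(\operatorname{End}(St_s)\otimes P)\{d\}$. Then $\det x\in P\{d\}$ maps to $f^{\dim St_s}$. If $q$ is given by Theorem 11 for $P$, then $q\dim St_s$ is a uniform exponent for $H$. □

## §5. The converse

The first lemma uses the observation behind the torus example in [G2; §2].

**Lemma 14.** *Let $q$ be a uniform exponent for $H$ and put $D=n^2(pq-1)$. Every multilinear $f\in S_d$ satisfies $f^q\in(S_d)_{[D]}$.*

**Proof.** Let $J\subset k[M_{n,d}]$ be the ideal generated by the $pq$-th powers of the coordinates. If $F\in S_n$ is homogeneous of degree greater than $D$, then each of its monomials has an exponent at least $pq$. So $F(xa)\in J$ for all $a$, and hence $R_d\subset(S_d)_{[D]}+J$. Both summands are graded by the degrees in the columns. The element $f^q$ has degree at most $q$ in each column, and $J$ has no non-zero element of such a multidegree. □

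The conclusion also holds for $d<n$, by setting the extra columns equal to 0.

Let $V_0$ be the set of $v\in V$ such that no invariant, of any number of vectors, changes when a multiple of $v$ is added to one of its arguments. It is an $H$-stable subspace.

**Lemma 15.** *If $V_0=0$, then $S_n$ contains a non-zero element vanishing on all singular matrices.*

**Proof.** Suppose not. Let $k[X]$ be a finitely generated $G$-stable subalgebra of $S_n$. The monoid $M_{n,n}$ acts on $X$ on the right, and the natural map $\pi:M_{n,n}\to X$ is equivariant. By assumption, the image of the singular matrices is dense in $X$.

Put $e=e_{n-1}$. The fixed point set $Xe$ of $e$ is closed and is stable under the parabolic subgroup $\{g:ege=eg\}$. So $XeG$ is closed. It contains the image of every singular matrix, so it equals $X$. Write $\pi(1)=\xi eg$ with $\xi\in X$, $g\in G$. The singular matrix $b=g^{-1}eg$ then satisfies $\pi(b)=\pi(1)b=\pi(1)$.

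Thus, for each $X$, the closed set of singular $b$ with $F(b)=F(1)$ for all $F\in k[X]$ is non-empty. By the descending chain condition, one singular $b$ works for all $F\in S_n$. For any $f\in S_d$, Note 1 gives
$$f(by)=\tilde f(y)(b)=\tilde f(y)(1)=f(y).$$
So $\ker b\subset V_0$, a contradiction. □

**Theorem 16.** *If $q$ is a uniform exponent for $H$ and $D=n^2(pq-1)$, then $S_n$ is a finite module over $(S_n)_{[D]}$. In particular, $S_n$ is finitely generated.*

**Proof.** We use only the conclusion of Lemma 14. First assume $V_0=0$, and put $C=(S_n)_{[D]}$.

A $G$-map $\theta:V^{\otimes t}\to S_n$ gives a multilinear covariant $y\mapsto\theta(y_1\otimes\cdots\otimes y_t)$. This covariant is $\tilde f$ for a multilinear invariant $f$. The map $f\mapsto\tilde f(y)$ is a graded algebra homomorphism, so Lemma 14 shows that the $q$-th power of every element in the image of $\theta$ lies in $C$. By (F5), every polynomial tilting module is a quotient of a direct sum of tensor powers of $V$. So the same conclusion holds for any $G$-map from such a module to $S_n$.

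Let $\delta$ be given by Lemma 15, and let $b\in S_n$. Let $M_0$ and $M$ be the submodules generated by $\delta$ and $b$. Then $M_0$ is divisible by $\det$. Choose $s$ so that $M$, $M^*$, $M_0$ and $M_0^*$ are $s$-good, and choose $j$ so that $\det^j\otimes\operatorname{End}(St_s)$ is polynomial. By Lemma 2(a), for every $i\ge0$ the module
$$M^{\otimes i}\otimes M_0^{\otimes j}\otimes\operatorname{End}(St_s)$$
is polynomial and tilting. Multiplication and the trace map it to $S_n$, and the image contains $b^i\delta^j$. Therefore
$$\delta^{jq}(b^q)^i\in C\qquad\text{for all }i\ge0.$$
Since $C$ is a noetherian domain, $C[b^q]\subset\delta^{-jq}C$ is a finite $C$-module. Thus $S_n$ is integral over $C$. Its quotient field is finitely generated over $k$, so it is finite over that of $C$. By finiteness of integral closure, $S_n$ is a finite $C$-module.

In general, put $n'=\dim V/V_0$; the case $n'=0$ is trivial. Replacing $V$ by $V/V_0$ does not change any $S_d$ and makes $V_0$ zero. So $S_{n'}$ is finite over $(S_{n'})_{[D]}$. By (F6), $S_n=S_{n'}\{n\}$ is finitely generated. By Lemma 6, it is integral over $\operatorname{Pol}_n(S_{n'})$, whose generators are integral over $(S_n)_{[D]}$. □

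Theorems 13 and 16 together prove the Main Theorem.

**Corollary 17.** *A subgroup $H$ of $SL_n$ has a uniform exponent if and only if ${}^Hk[GL_n]$ is finitely generated.*

**Proof.** We have ${}^Hk[GL_n]=S_n[1/\det]$. Conversely, the transfer principle [G1; Theorem 9.1] gives $S_n\cong(k[M_{n,n}]\otimes k[G/H])^G$, and (F6) applies. □

So, for subgroups of $SL_n$, the finite generation hypothesis in [G2; Theorem 10] is exactly what is needed for the power to be uniform.

## §6. Examples

### A. Finite groups

Let $P_d$ be the algebra generated by the functions $F(xa)$ with $F\in S_1$ and $a\in M_{d,1}$, that is, by the polarized invariants of a single vector. The following answers the question in [Ga; §1].

**Corollary 18.** *If $H$ is finite, there is a power $q$ of $p$ such that $f^q\in P_d$ for all $d$ and all $f\in S_d$.*

**Proof.** By [DKW], $P_n$ separates the $H$-orbits in $M_{n,n}$. By Theorem 5 and finite generation, one power $q'$ takes $S_n$ into $P_n$. It then takes $R_d$ into $P_d$ for all $d\ge n$. Multiply $q'$ by a uniform exponent. For $d<n$, set the extra columns equal to 0. □

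### B. Matrices

Let $GL_m$ act on $m\times m$ matrices by conjugation, and suppose $p\le m$. For every $d$, the invariant $\operatorname{tr}(x_1\cdots x_d)$ is not a polynomial in invariants of lower degree [DKZ]. Nevertheless, by Corollary 12, there is one $q$ such that every $\operatorname{tr}(x_1\cdots x_d)^q$ is a polynomial in polarized invariants of $m^2$ matrices, and hence in invariants of bounded degree.

### C. Roots of unity

Let $n=1$ and let $H$ be the group of $N$-th roots of unity, where $p\nmid N$. Then *the least uniform exponent is the largest power $q$ of $p$ with $q\le N$.*

Since $S_1=k[x^N]$, Theorem 16 shows that no smaller power works. Conversely, write $N=\sum N_ip^i$ in base $p$. By Lucas' theorem, the span of the $N$-th powers of linear forms contains every product $\prod\mu_i^{p^i}$, where $\mu_i$ is a monomial of degree $N_i$. Factor a given monomial $\mu$ of degree $N$ as $\prod\nu_i$ with $\deg\nu_i=N_ip^i$. Then
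$$\mu^q=\prod\big(\nu_i^{q/p^i}\big)^{p^i},\qquad \deg\nu_i^{q/p^i}=qN_i.$$
So $\mu^q$ is a product of $q$ elements of that span. The monomials of degree $N$ generate $S_d$, which proves the assertion.

Thus the dependence on $\beta$ in Theorem 13 cannot be removed. Taking $N=pq-1$ shows that the degree bound in Theorem 16 is attained.

### D. Groups with no uniform exponent

Over every field, Totaro [T] constructed a representation $V$ of $H=\mathbb G_a^3$ of dimension 18 for which $S_1={}^Hk[V]$ is not finitely generated. Since $S_1$ is a quotient of $S_{18}$, the algebra $S_{18}$ is not finitely generated either. By Note 1, each vector invariant of this group has a $p$-power which is polarized. By Theorem 16, no single power works for all of them.

## References

[ABW] K. Akin, D. Buchsbaum, J. Weyman, Schur functors and Schur complexes, *Adv. Math.* 44 (1982), 207–278.

[D] S. Donkin, On tilting modules for algebraic groups, *Math. Z.* 212 (1993), 39–60.

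[DKW] J. Draisma, G. Kemper, D. Wehlau, Polarization of separating invariants, *Canad. J. Math.* 60 (2008), 556–571.

[DKZ] M. Domokos, S. G. Kuzmin, A. N. Zubkov, Rings of matrix invariants in positive characteristic, *J. Pure Appl. Algebra* 176 (2002), 61–80.

[DM] H. Derksen, V. Makam, Weyl's polarization theorem in positive characteristic, arXiv:1803.03602.

[Ga] K. Ganapathy, Ideal-theoretic non-noetherianity of polynomial functors in positive characteristic, arXiv:2506.15134.

[G1] F. D. Grosshans, *Algebraic Homogeneous Spaces and Invariant Theory*, Lecture Notes in Math. 1673, Springer, 1997.

[G2] F. D. Grosshans, Vector invariants in arbitrary characteristic, arXiv:math/0605690; revised in *Transform. Groups* 12 (2007), 499–514. Theorem numbers refer to the arXiv version.

[H] W. J. Haboush, Reductive groups are geometrically reductive, *Ann. of Math.* 102 (1975), 67–83.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

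[Ki] T. Kildetoft, Decomposition of tensor products involving a Steinberg module, arXiv:1606.06080.

[Kn] F. Knop, On Noether's and Weyl's bound in positive characteristic, arXiv:math/0207194.

[R] D. R. Richman, Invariants of finite groups over fields of characteristic $p$, *Adv. Math.* 124 (1996), 25–48.

[S] A. Seidenberg, Constructions in algebra, *Trans. Amer. Math. Soc.* 197 (1974), 273–313.

[T] B. Totaro, Hilbert's fourteenth problem over finite fields, and a conjecture on the cone of curves, arXiv:0808.0695.

[vdK] W. van der Kallen, Finite good filtration dimension for modules over an algebra with good filtration, arXiv:math/0405238.

[W] H. Weyl, *The Classical Groups*, Princeton University Press, 1939.
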